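\documentclass[a4paper,leqno]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\gc}{g^c}
\newcommand{\hc}{h^c}
\newcommand{\hsc}{h^{sc}}
\newcommand{\dhalf}[1]{\lfloor #1/2\rfloor}
\newcommand{\set}[2]{\left\{ #1\,\middle|\, #2\right\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On cubical $g$-vectors and shadows of the Klee--Minty cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
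Which directions can be approached by the $g$-vectors of cubical $d$-polytopes?
Adin, Kalmanovich and Nevo proved that all the coordinate directions can, so that the closed cone generated by these vectors contains the nonnegative orthant.
We give a short, self-contained proof of their theorem. By projecting a Klee--Minty cube, we show that the $g$-vector of every simplicial $(d-2)$-polytope is such a direction. Free sums of polygons and a simplex then give the coordinate directions.
\end{abstract}

\section{Introduction}

The face numbers of simplicial polytopes are completely described by the $g$-theorem. For \emph{cubical} polytopes, those whose facets are combinatorial cubes, even the linear inequalities among the face numbers have not been determined. Adin~\cite{Adin96} showed that the $f$-vector of a cubical $d$-polytope $Q$ carries the same information as its cubical $g$-vector
\[
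\gc(Q)=\bigl(\gc_1(Q),\dots,\gc_{\dhalf{d}}(Q)\bigr).
\]
Let $\mathcal{C}_d\subseteq\R^{\dhalf{d}}$ be the closed convex cone generated by these vectors, and let $\mathcal{A}_d$ be the orthant generated by the unit vectors $e_1,\dots,e_{\dhalf{d}}$. Adin asked whether $\mathcal{C}_d\subseteq\mathcal{A}_d$, and Babson, Billera and Chan~\cite[Conjecture~5.2]{BBC97} conjectured that the two cones coincide. Our subject is the inclusion established by Adin, Kalmanovich and Nevo.

\begin{theorem}[{\cite[Theorem~1]{AKN19}}]\label{thm:cones}
For $1\le k\le\dhalf{d}$, the vector $e_k$ is a limit of positive multiples of cubical $g$-vectors of cubical $d$-polytopes. Hence $\mathcal{A}_d\subseteq\mathcal{C}_d$.
\end{theorem}

The proof in~\cite{AKN19}, the only earlier one we know of, applies a construction of Sanyal and Ziegler~\cite{SZ10} to the polytopes of McMullen and Walkup~\cite{MW71}. It rests on a theorem from~\cite{SZ10}, proved by Gale duality, that describes the vertex figures in terms of lexicographic subdivisions. The $g$-vectors of the vertex figures are computed by edge contractions, and $\gc$ is recovered from an alternating sum, in which a binomial identity supplies the decisive cancellation.

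None of these ingredients is needed here. We deduce Theorem~\ref{thm:cones} from the following formula, which we prove directly. In it $g(P)=(g_0(P),\dots,g_{\dhalf{d}-1}(P))\in\R^{\dhalf{d}}$ is the $g$-vector of a simplicial $(d-2)$-polytope $P$, with the entry $g_0=1$ \emph{included}.

\begin{theorem}\label{thm:formula}
Let $n\ge d\ge3$, let $v_1,\dots,v_n\in\R^{d-2}$ be points in general position, and put $P_j=\conv(v_1,\dots,v_j)$. Then there is a cubical $d$-polytope $Q$ with
\[
\gc(Q)=\sum_{j=d}^{n}2^j\,g(P_j).
\]
\end{theorem}

The points need not be in convex position. If we list the vertices of a simplicial polytope $P$ and then many of its interior points, the direction of $\gc(Q)$ approaches that of $g(P)$. This turns Theorem~\ref{thm:cones} into a question about simplicial polytopes, which free sums answer at once.

The construction owes much to earlier work. Joswig and Ziegler~\cite{JZ00} obtained neighborly cubical polytopes by projecting deformed cubes. The idea of steering such a projection by a simplicial $(d-2)$-polytope, using general position and a small parameter, is due to Sanyal and Ziegler~\cite{SZ10}, and our $Q$ is a variant of their polytope. They build a Gale transform into the cube, whereas we keep the plain Klee--Minty cube~\cite{KM72} and put the points themselves into the projection. That this cube has a planar shadow retaining all its vertices was shown in~\cite{GHOT13}. Our recursive count of faces is a convex counterpart of the mirroring and fissuring used in~\cite{BBC97}, where the analogue of Theorem~\ref{thm:cones} for PL spheres was proved. Joswig and R\"orig~\cite{JR07} related those operations to the polytopes of~\cite{JZ00}, and counted the facets of neighborly cubical spheres by a sum similar to ours.

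Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:KM} recalls the Klee--Minty cube. In Section~\ref{sec:Q} we construct $Q$, count its faces, and prove both theorems. Section~\ref{sec:remarks} records two further consequences.

\section{Preliminaries}\label{sec:prelim}

We use only basic facts on convex polytopes, as found in~\cite{Zie95}. We write $[j]=\{1,\dots,j\}$, and $f_i$ for the number of $i$-dimensional faces of a polytope, with $f_{-1}=1$.

\subsection{Simplicial polytopes}\label{sec:simplicial}

The {\bf $f$-polynomial} and the {\bf $h$-polynomial} of a simplicial $D$-polytope $P$ are
\[
f(P,t)=\sum_{i=0}^{D}f_{i-1}t^i,\qquad
h(P,t)=\sum_{i=0}^{D}h_it^i=(1-t)^D f\Bigl(P,\frac{t}{1-t}\Bigr).
\]
Its {\bf $g$-vector} has entries $g_i=h_i-h_{i-1}$ for $0\le i\le\dhalf{D}$, where $h_{-1}=0$. The $h$-polynomial of an $N$-gon is $1+(N-2)t+t^2$, and that of a $D$-simplex is $1+t+\dots+t^D$. The {\bf free sum} of simplicial polytopes $P$ and $P'$, each having the origin in its interior, is the convex hull of $P\times\{0\}$ and $\{0\}\times P'$. Its boundary complex is the join of their boundary complexes, so it is simplicial, with $h$-polynomial $h(P,t)\,h(P',t)$.

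Points $v_1,\dots,v_j\in\R^D$, $j>D$, are in {\bf general position} if any $D+1$ of the vectors $u_i=(1,v_i)$ are linearly independent. Their convex hull $P$ is then a simplicial $D$-polytope. We regard its {\bf boundary complex} $\partial P$ as a family of subsets of $[j]$, each of size at most $D$, the empty set included. A proper subset $I$ of $[j]$ belongs to $\partial P$ if and only if some $a\in\R^{D+1}$ satisfies
\begin{equation}\label{eq:face}
\ip{a}{u_i}=0\quad(i\in I),\qquad \ip{a}{u_i}>0\quad(i\in[j]\setminus I).
\end{equation}
We will use the following {\bf stability} property: \emph{if the $u_i$ are replaced by sufficiently close vectors $u_i'$, then any $D+1$ of these are still independent, and~\eqref{eq:face} is solvable for the same sets $I$.} Indeed, each $u_i'$ is a positive multiple of some $(1,v_i')$, and the determinant of any $D+1$ of the vectors keeps its sign. These signs determine $\partial P$, because $D$ of the points span a facet exactly when all the others lie on one side of their hyperplane.

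\subsection{Cubical polytopes}

For a cubical $d$-polytope $Q$ put $F(Q,t)=\sum_{i=0}^{d-1}f_it^i$. Following~\cite{Adin96}, its {\bf short cubical $h$-polynomial} is
\[
\hsc(Q,t)=\sum_{i=0}^{d-1}\hsc_it^i=(1-t)^{d-1}F\Bigl(Q,\frac{2t}{1-t}\Bigr),
\]
and its {\bf cubical $h$-vector} and {\bf cubical $g$-vector} are determined by
\begin{equation}\label{eq:hc}
\hc_0=2^{d-1},\qquad \hc_i+\hc_{i+1}=\hsc_i\quad(0\le i<d),\qquad
\gc_i=\hc_i-\hc_{i-1}\quad(1\le i\le\dhalf{d}).
\end{equation}

\section{The Klee--Minty cube}\label{sec:KM}

Given $n\ge1$ and $\eps>0$, consider the {\bf Klee--Minty cube}
\[
C=\set{(x_0,\dots,x_n)\in\R^{n+1}}{\eps|x_j|\le b_j-x_{j+1}\ \text{ for } 0\le j\le n},
\]
where $x_{n+1}=0$. The constants $b_n,b_{n-1},\dots,b_0$ are chosen in this order. The inequalities with indices above $j$ bound $x_{j+1}$, and we take $b_j$ so large that they force $b_j-x_{j+1}>0$.

The map $x\mapsto\bigl(\eps x_j/(b_j-x_{j+1})\bigr)_{j=0}^n$ is a bijection from $C$ to $[-1,1]^{n+1}$, inverted by solving for $x_n,\dots,x_0$ in turn. It matches the tight inequalities of the two polytopes. Thus $C$ is a combinatorial $(n+1)$-cube, whose nonempty faces are indexed by the {\bf sign vectors} $\sigma\in\{-1,0,1\}^{n+1}$:
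\[
C_\sigma=\set{x\in C}{\eps\sigma_jx_j=b_j-x_{j+1}\ \text{ whenever }\sigma_j\ne0}.
\]
The dimension of $C_\sigma$ is the number of zeros of $\sigma$.

\begin{lemma}\label{lem:max}
Let $y\in\R^{n+1}$ have sign vector $\sigma$. Then $C_\sigma$ is the set of points of $C$ that maximize
\[
\eps y_0x_0+\sum_{j=1}^n\bigl(\eps y_j+|y_{j-1}|\bigr)x_j.
\]
\end{lemma}
\begin{proof}
The function equals $\sum_{j=0}^n|y_j|\,(\eps\sigma_jx_j+x_{j+1})$. On $C$ this is at most $\sum_{j=0}^n|y_j|\,b_j$, with equality exactly on $C_\sigma$.
\end{proof}

\section{The cubical polytopes $Q(V)$}\label{sec:Q}

Fix $n\ge d\ge3$ and a sequence $V=(v_1,\dots,v_n)$ of points in general position in $\R^{d-2}$. As before, $u_j=(1,v_j)\in\R^{d-1}$ and $P_j=\conv(v_1,\dots,v_j)$.

\begin{definition}
Let $Q=Q(V)$ be the image of $C$ under the linear map
\[
\pi:\R^{n+1}\to\R\times\R^{d-1},\qquad \pi(x)=\Bigl(x_0,\ \sum_{j=1}^nx_ju_j\Bigr),
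\]
where $\eps$ is small enough for Lemma~\ref{lem:split} below.
\end{definition}

Since $\pi$ is onto, $Q$ is a $d$-polytope.

\subsection{The faces of $Q(V)$}

With each $(z,a)\in\R\times\R^{d-1}$ associate the numbers $y_0,\dots,y_n$ defined by
\begin{equation}\label{eq:y}
\eps y_0=z,\qquad \eps y_j+|y_{j-1}|=\ip{a}{u_j}\quad(1\le j\le n).
\end{equation}
Then $\ip{(z,a)}{\pi(x)}$ is the function of Lemma~\ref{lem:max}. To find the faces of $Q$ we therefore need to know which sign vectors of $y$ occur, and we determine them one coordinate at a time. Put
\[
S_j=\set{\sgn(y_0,\dots,y_j)}{(z,a)\ne0}\qquad(d-1\le j\le n).
\]
As $u_1,\dots,u_{d-1}$ is a basis, $(z,a)\mapsto(y_0,\dots,y_{d-1})$ is a bijection of $\R^d$ that fixes the origin. Hence
\begin{equation}\label{eq:base}
S_{d-1}=\{-1,0,1\}^d\setminus\{0\}.
\end{equation}
For $j\ge d$, every member of $S_j$ extends a member of $S_{j-1}$ by one entry.

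\begin{lemma}\label{lem:split}
The following holds for all sufficiently small $\eps>0$. Let $d\le j\le n$, let $\sigma=(\sigma_0,\dots,\sigma_{j-1})$ be a nonzero sign vector, and put $I=\set{i\in[j]}{\sigma_{i-1}=0}$.
\begin{enumerate}[(a)]
\item If $I\in\partial P_j$, then $S_j$ contains all three of $(\sigma,-1)$, $(\sigma,0)$ and $(\sigma,1)$. In particular, $\sigma\in S_{j-1}$.
\item If $I\notin\partial P_j$ and $\sigma\in S_{j-1}$, then $S_j$ contains exactly one of the three, and it is not $(\sigma,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J$ be the set of values taken by $y_j$ over all $(z,a)$ with $\sgn(y_0,\dots,y_{j-1})=\sigma$. We describe $J$ by running~\eqref{eq:y} backwards. Define linear functions $w_j,\dots,w_1$ of $(a,s)\in\R^{d-1}\times\R$ by
\[
w_j=\ip{a}{u_j}-\eps s,\qquad w_i=\ip{a}{u_i}-\eps\sigma_iw_{i+1}\quad(1\le i<j).
\]
Then $s\in J$ if and only if some $a$ satisfies
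\begin{equation}\label{eq:w}
w_i=0\quad(i\in I),\qquad w_i>0\quad(i\in[j]\setminus I).
\end{equation}
Indeed, if $\sgn(y_0,\dots,y_{j-1})=\sigma$ and $y_j=s$, then descending induction gives $w_i=|y_{i-1}|$, and~\eqref{eq:w} follows. Conversely, given~\eqref{eq:w}, put $y_j=s$ and $y_{i-1}=\sigma_{i-1}w_i$ for $i\in[j]$. Then $y_{i-1}$ has sign $\sigma_{i-1}$ and absolute value $w_i$, so $y_0,\dots,y_j$ satisfy~\eqref{eq:y} with $z=\eps y_0$. Since the solutions $(a,s)$ of~\eqref{eq:w} form a convex set, $J$ is an interval, possibly empty.

We can write $w_i=\ip{a}{u_i'}+c_is$ with constants $c_i$, where $u_j'=u_j$ and $u_i'=u_i-\eps\sigma_iu_{i+1}'$. Thus $u_i'\to u_i$ as $\eps\to0$. Take $\eps$ so small that stability (Section~\ref{sec:simplicial}) applies for each of the finitely many pairs $(j,\sigma)$. For $s=0$ the system~\eqref{eq:w} is just~\eqref{eq:face} for the vectors $u_i'$, so
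\[
0\in J\iff I\in\partial P_j.
\]
In case (b), then, $J$ is a nonempty interval that misses $0$, and all its elements have the same sign.

In case (a), let $a_0$ solve~\eqref{eq:w} for $s=0$. As $|I|\le d-2$, the vectors $u_i'$ with $i\in I$ are independent, so some $a_1$ has $\ip{a_1}{u_i'}=-c_i$ for all $i\in I$. Now $a_0+sa_1$ solves~\eqref{eq:w} whenever $|s|$ is small, so $J$ contains a neighborhood of $0$.
\end{proof}

\begin{proposition}\label{prop:faces}
The polytope $Q$ is cubical, and
\begin{equation}\label{eq:F}
F(Q,t)=(2+t)^d-t^d+(1+t)\sum_{j=d}^n2^jf(P_j,t/2).
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:max}, the preimages in $C$ of the nonempty proper faces of $Q$ are exactly the faces $C_\sigma$ with $\sigma\in S_n$. Each such $\sigma$ has at most $d-1$ zeros: this holds in $S_{d-1}$, and by Lemma~\ref{lem:split} a zero is appended only to a vector with at most $d-2$ zeros. A facet of $Q$, which has dimension $d-1$, is thus the image of a combinatorial cube of dimension at most $d-1$. Hence $\pi$ is injective on that cube, and $Q$ is cubical. Every proper face lies in a facet, so $\pi$ is injective on $C_\sigma$ for all $\sigma\in S_n$. Consequently, $f_i(Q)$ is the number of members of $S_n$ with $i$ zeros.

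Give a sign vector with $i$ zeros the weight $t^i$, so that $F(Q,t)$ is the total weight of $S_n$. By~\eqref{eq:base}, the total weight of $S_{d-1}$ is $(2+t)^d-t^d$. In passing from $S_{j-1}$ to $S_j$, case (b) of Lemma~\ref{lem:split} leaves the weight unchanged, while case (a) replaces $t^{|I|}$ by $(2+t)\,t^{|I|}$. Each $I\in\partial P_j$ arises from $2^{j-|I|}$ sign vectors $\sigma$, so the total weight grows by
\[
(1+t)\sum_{I\in\partial P_j}2^{j-|I|}\,t^{|I|}=(1+t)\,2^jf(P_j,t/2).\qedhere
\]
\end{proof}

\subsection{Computing $\gc(Q(V))$}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Replace $t$ by $2t/(1-t)$ in~\eqref{eq:F} and multiply by $(1-t)^{d-1}$. The result is
\[
\hsc(Q,t)=2^d(1+t+\dots+t^{d-1})+(1+t)\sum_{j=d}^n2^jh(P_j,t).
\]
The recurrence in~\eqref{eq:hc} is therefore solved by $\hc_i(Q)=2^{d-1}+\sum_{j=d}^n2^jh_{i-1}(P_j)$, where $h_{-1}=h_{d-1}=0$. Taking differences gives $\gc_i(Q)=\sum_{j=d}^n2^jg_{i-1}(P_j)$ for $1\le i\le\dhalf{d}$.
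\end{proof}

\begin{corollary}\label{cor:limit}
For every simplicial $(d-2)$-polytope $P$, $d\ge3$, there are cubical $d$-polytopes $Q_n$ with
\[
\lim_{n\to\infty}\frac{\gc(Q_n)}{2^{n+1}}=g(P).
\]
\end{corollary}
\begin{proof}
A small perturbation puts the vertices $v_1,\dots,v_m$ of $P$ in general position and, as $P$ is simplicial, preserves its combinatorial type. Choose $v_{m+1},v_{m+2},\dots$ in the interior of $P$, each avoiding the hyperplanes spanned by its predecessors. Then $P_j=P$ for all $j\ge m$. By Theorem~\ref{thm:formula}, the polytopes $Q_n=Q(v_1,\dots,v_n)$ satisfy $\gc(Q_n)=2^{n+1}g(P)+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
For $d=2$, a pentagon has $\gc=e_1$. For $d\ge3$, let $P(k,N)$ be the free sum of $k-1$ copies of an $N$-gon and one $(d-2k)$-simplex (a point if $d=2k$). This is a simplicial $(d-2)$-polytope with $h$-polynomial
\[
\bigl(1+(N-2)t+t^2\bigr)^{k-1}(1+t+\dots+t^{d-2k}).
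\]
After division by $N^{k-1}$, the polynomial tends to $t^{k-1}+t^k+\dots+t^{d-k-1}$ as $N\to\infty$. Since $d-k-1\ge\dhalf{d}-1$, and the $k$-th coordinate of the $g$-vector is $g_{k-1}$, we get
\begin{equation}\label{eq:ek}
\lim_{N\to\infty}\frac{g(P(k,N))}{N^{k-1}}=e_k.
\end{equation}
By Corollary~\ref{cor:limit}, each term of this sequence is a limit of positive multiples of cubical $g$-vectors. Hence so is $e_k$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The other rays of the orthant}

Adiprasito, Kalmanovich and Nevo~\cite[Theorem~3]{AdKN19} strengthened Theorem~\ref{thm:cones} by showing that \emph{every} vector in $\mathcal{A}_d$ is a limit of positive multiples of cubical $g$-vectors. For this they constructed a connected sum of cubical polytopes, through a study of the realization space of the cube. Corollary~\ref{cor:limit} lets us follow their strategy with the classical connected sum of simplicial polytopes instead.

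It is enough to treat $d\ge4$ and vectors $r\in\mathcal{A}_d$ with positive integer entries. After a projective transformation, two simplicial $(d-2)$-polytopes can be glued along a facet to form a simplicial polytope $P\#P'$; see~\cite[Lemma~3.2.4]{RG96}. Its $h$-polynomial is $h(P,t)+h(P',t)-1-t^{d-2}$, so $g(P\#P')=g(P)+g(P')-e_1+e_2$. Let $R_N$ be a connected sum that uses $r_kN^{d-k+1}$ copies of $P(k,N)$ for each $2\le k\le\dhalf{d}$. There are $O(N^{d-1})$ summands, so~\eqref{eq:ek} gives $N^{-d}g(R_N)\to r-r_1e_1$. By Corollary~\ref{cor:limit} there are cubical $d$-polytopes $Q'_N$ and positive numbers $\lambda_N\to0$ with $\lambda_N\gc(Q'_N)\to r-r_1e_1$.

The first coordinate is supplied by \emph{capping}~\cite{Joc93}: erect a flat pyramid over a facet and cut off its apex. This keeps the polytope cubical and adds $(1+t)\,2^{d-1}f(T,t/2)$ to $F$, where $T$ is a $(d-2)$-simplex. As in the proof of Theorem~\ref{thm:formula}, it adds $2^{d-1}g(T)=2^{d-1}e_1$ to $\gc$. Capping $Q'_N$ a total of $\lfloor r_1/(2^{d-1}\lambda_N)\rfloor$ times therefore changes the limit to $r$.

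\subsection{The Cubical Generalized Lower Bound Conjecture}

We have not addressed the inclusion $\mathcal{C}_d\subseteq\mathcal{A}_d$, nor the separate result of~\cite{AKN19} that the vanishing of an entry of $\gc$ need not force stackedness. On the former, a recent preprint of Folkerts~\cite{Fol26} proves $\gc_2\ge0$ in all dimensions $d\ge4$, and the full conjecture for $d=7$. Corollary~\ref{cor:limit} indicates the strength of the remaining cases: if $\gc_k\ge0$ holds for all cubical $d$-polytopes, then Stanley's inequality $g_{k-1}\ge0$~\cite{Sta80} follows for all simplicial $(d-2)$-polytopes.

\end{document}
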